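\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\fie}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Bb}{\bar{B}}
\newcommand{\dK}{\partial^K}
\newcommand{\dL}{\partial^L}
\newcommand{\Det}{\det\nolimits}

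\title{Shapovalov determinants for arbitrary Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Shapovalov determinant of the Drinfel'd double $U(\chi)$ is
factorized for every bicharacter $\chi$ over every field, with no
condition on the root system. This yields an irreducibility criterion,
a sum formula, and the linkage classes for Verma modules. The proof
compares a bar complex with a twisted Hochschild complex. It also works
for braidings of non-diagonal type, and for Nichols algebras over groups
in characteristic zero it gives a formula in terms of characters.
\end{abstract}

\maketitle

\section{Introduction}

We study Verma modules over the Hopf algebras $U(\chi)$, where $\chi$ is
any bicharacter on a lattice $\ZZ^I$ of finite rank. The positive part
$U^+$ of $U(\chi)$ is a Nichols algebra of diagonal type, and every such
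Nichols algebra of finite rank occurs in this way. Heckenberger and
Yamane \cite[Thm.\,7.3]{HY} factorized the Shapovalov determinants
$\Det^\chi_\al$ of $U(\chi)$ under two hypotheses: the root system of
$\chi$ is finite, and $\chi(\beta,\beta)\ne1$ for all positive roots
$\beta$. We remove both of them. Write the Hilbert series of $U^+$ as
$\prod_\beta(1-e^\beta)^{-m_\beta}$ with integers $m_\beta$, and let
$\rho^\chi$ be the character of $\ZZ^I$ with
$\rho^\chi(\al_i)=\chi(\al_i,\al_i)$. Our main result is that
\[
 \Det^\chi_\al=\prod_{\beta}\prod_{t\ge1}
 \big(\rho^\chi(\beta)K_\beta-\chi(\beta,\beta)^tL_\beta\big)
 ^{m_\beta\dim U^+_{\al-t\beta}}
\]
for all $\chi$ and over all fields. Some $m_\beta$ may be negative.
After cancellation one gets the formula of \cite{HY}, with each root
counted according to its multiplicity.

The argument in \cite{HY} moves roots to simple roots by the Weyl
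groupoid. For general $\chi$ there are roots which cannot be moved in
this way, and reflections need not exist at all. We use homological
algebra instead. Up to a non-degenerate pairing, the Shapovalov form is
the convolution product $\Phi$ of the identity with a rescaled antipode.
We construct two isomorphisms from a bar complex to a twisted Hochschild
complex. The first one is triangular, with copies of $\Phi$ on the
diagonal. The second one is built from cyclic rotations of tensors.
Since the complexes are exact, both have the same alternating product of
determinants. For diagonal braidings the determinants of the rotations
are then found by counting Lyndon words. The comparison itself is valid
for braided Hopf algebras of any type.

Shapovalov \cite{Sh} introduced and computed these determinants for
semisimple Lie algebras. Kac and Kazhdan \cite{KK} treated symmetrizable
contragredient Lie algebras and deduced which simple modules occur in a
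Verma module. For superalgebras, where cancellations occur as well, see
\cite{Go} and the references there. Quantum analogs are due to De~Concini
and Kac \cite{DK}, to Joseph and Letzter \cite{Jo,JL} for Kac--Moody
algebras with generic parameter, and to Kumar and Letzter \cite{KL} for
small quantum groups. The formula of \cite{HY} was applied to centers by
Batra and Yamane \cite{BY}. Vay \cite{Vay} proved a linkage principle and
described the blocks when $U^+$ is finite-dimensional. Wolf \cite{Wo}
introduced a Shapovalov morphism for Nichols algebras of arbitrary type,
computed its kernel in low degree and in examples, and recovered the
irreducibility criterion of \cite{HY}. As far as we know, for infinite
root systems the determinant was known only in special families such as
those of \cite{JL}.

Several ingredients of our proof have well-known models. Our two
isomorphisms are braided versions of the classical comparison of
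Hochschild homology with group homology \cite[Ch.\,X]{Mac} and of the
description of the Hochschild complex by the cyclic operator
\cite[Ch.\,2]{Lod}. Lyndon words govern the determinant of the shuffle
map of a free algebra, see Heckenberger and Zheng \cite{HZ}. For
ordinary graded connected Hopf algebras, Aguiar and Lauve \cite{AL}
showed that the Hilbert series determines the spectra of the convolution
powers of the identity. The action of $\mathrm{SL}_2(\ZZ)$ which we use
for non-abelian groups is familiar from torus knots and from
Frobenius--Schur indicators \cite{RJ,NS}.

Sect.~\ref{sec:prelim} fixes the notation for braided Hopf algebras and
roots. In Sect.~\ref{sec:DD} we express the Shapovalov form of $U(\chi)$
by the antipode of $U^+$. Sect.~\ref{sec:bar} contains the homological
argument, which leads to the general identity in Thm.~\ref{th:general}.
The main result, Thm.~\ref{th:main}, is proven in Sect.~\ref{sec:det}. In
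Sect.~\ref{sec:Verma} we apply it to Verma modules:
Thm.~\ref{th:linkage} characterizes the simple ones and determines the
linkage classes for all $\chi$. In Sect.~\ref{sec:groups} we turn to
Nichols algebras over arbitrary groups in characteristic zero, and
Thm.~\ref{th:groups} computes their Shapovalov determinants from
characters. Sect.~\ref{sec:Uqg} specializes the main result to quantized
enveloping algebras. The Appendix collects some linear algebra.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\fie$ is a field and $I$ is a non-empty finite set. We write
$\al_i$, $i\in I$, for the standard basis of $\ZZ^I$, and put
$\Gamma=\NN_0^I$ and $\Gamma_+=\Gamma\setminus\{0\}$. The sum of the
coordinates of $\al\in\ZZ^I$ is denoted by $|\al|$. Generating series are
formal sums of symbols $e^\al$ with $e^\al e^\beta=e^{\al+\beta}$. We fix
indeterminates $z_i$, $i\in I$, and let $z^\al$ be the monomial with
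exponent $\al$.

\subsection{Graded braided Hopf algebras}

Our reference is \cite[Ch.\,3]{HS}. Let $H$ be a Hopf algebra with
bijective antipode, and let $\cC$ be the category of left
Yetter--Drinfel'd modules over $H$, with braiding
$c(x\ot y)=x_{(-1)}\cdot y\ot x_{(0)}$. By a \emph{graded Hopf algebra}
we mean a $\Gamma$-graded Hopf algebra $B=\bigoplus_\al B_\al$ in $\cC$
with $B_0=\fie1$ and $\dim B_\al<\infty$ for all $\al$. We put $B_\al=0$
for $\al\notin\Gamma$, and $\Bb=\bigoplus_{\al\ne0}B_\al$. The structure
maps are denoted by $\mu,\Delta,\varepsilon,S$. They satisfy
\begin{equation}\label{eq:anti}
 S\mu=\mu c(S\ot S),\qquad \Delta S=(S\ot S)c\Delta .
\end{equation}
Let $Z$ be the map which multiplies $B_\al$ by $z^\al$. Whenever the
$z_i$ are present, scalars are tacitly extended to $\fie(z_i\,|\,i\in I)$.
Then $Z$ is a Hopf algebra automorphism of $B$.

There are unique integers $m_\beta=m_\beta(B)$, $\beta\in\Gamma_+$, such
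that
\begin{equation}\label{eq:m}
 \cH_B:=\sum_{\al\in\Gamma}(\dim B_\al)e^\al
 =\prod_{\beta\in\Gamma_+}(1-e^\beta)^{-m_\beta}.
\end{equation}
Taking logarithmic derivatives, we obtain for all $\al\in\Gamma$
\begin{equation}\label{eq:logder}
 (\dim B_\al)\,\al=\sum_{\beta\in\Gamma_+}\sum_{t\ge1}
 m_\beta(\dim B_{\al-t\beta})\,\beta .
\end{equation}

\subsection{Yetter--Drinfel'd modules over groups}

Let $H=\fie G$ for a group $G$. An object of $\cC$ is a $G$-module
$X=\bigoplus_{g\in G}X[g]$ with $a\cdot X[g]=X[aga^{-1}]$ for all
$a,g\in G$. Let $\vartheta$ be the automorphism of $X$ which acts on
$X[g]$ by $g$.

\begin{defin}
A graded Hopf algebra $B$ over $G$ is \emph{balanced}, if it is generated
by the subspaces $B_{\al_i}$, and if there is a character $\rho$ of
$\ZZ^I$ such that $\vartheta$ acts on $B_{\al_i}$ by the scalar
$\rho(\al_i)$ for all $i\in I$. We then write
$\xi^\al=\rho(\al)^{-1}z^\al$.
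\end{defin}

By Schur's lemma, the Nichols algebra of a direct sum
$\bigoplus_{i\in I}V_i$ of finite-dimensional absolutely simple objects
is balanced.

\begin{lemma}\label{le:S2}
If $B$ is balanced, then $S^2=\rho(\al)^{-1}\vartheta$ on $B_\al$. In
particular, $S$ is bijective.
\end{lemma}

\begin{proof}
Both maps fix the primitive generators. Both satisfy the rule
$f\mu=\mu c^2(f\ot f)$. For $S^2$ this follows from Eq.~\eqref{eq:anti}.
For the other map it holds since
$c^2(gx\ot g'y)=gg'x\ot gg'y$ for $x\in B[g]$, $y\in B[g']$.
\end{proof}

Let $\chi:\ZZ^I\times\ZZ^I\to\fie^\times$ be a bicharacter and
$G=\ZZ^I$. We say that $B$ is \emph{of type $\chi$}, if it is generated
by the $B_{\al_i}$, each $B_\al$ has $G$-degree $\al$, and $\beta\in G$
acts on $B_\al$ by $\chi(\beta,\al)$. Such a $B$ is balanced, with
$\rho=\rho^\chi$ given by $\rho^\chi(\al_i)=\chi(\al_i,\al_i)$.

\subsection{Roots}\label{ssec:roots}

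Put $q_{ij}=\chi(\al_i,\al_j)$. Let $U^+$ be the Nichols algebra with
generators $E_i$ of degree $\al_i$ and braiding
$c(E_i\ot E_j)=q_{ij}E_j\ot E_i$. It is a graded Hopf algebra of type
$\chi$. For $\beta\in\Gamma_+$ let $b(\beta)$ be the least $n\ge1$ with
$\sum_{j=0}^{n-1}\chi(\beta,\beta)^j=0$, and let $b(\beta)=\infty$ if
there is no such $n$. If $b(\beta)<\infty$, then either
$\chi(\beta,\beta)\ne1$ has order $b(\beta)$, or $\chi(\beta,\beta)=1$
and $b(\beta)=\operatorname{char}\fie$.

We use Kharchenko's theorem \cite{Kh} in the form stated in
\cite[Sect.\,2.3]{HY}. There is a totally ordered family $(y_l)$ of
homogeneous elements of $U^+$, such that the ordered monomials in which
each $y_l$ has exponent less than $b(\deg y_l)$ form a basis of $U^+$.
Let $\mult(\beta)$ be the number of $y_l$ of degree $\beta$. The set of
positive roots is $R^\chi_+=\{\beta\,|\,\mult(\beta)>0\}$. Comparing
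Hilbert series gives
\begin{equation}\label{eq:mmult}
 m_\gamma(U^+)=\mult(\gamma)
 -\sum_{\beta:\ b(\beta)<\infty,\ b(\beta)\beta=\gamma}\mult(\beta).
\end{equation}
In particular, the multiplicities do not depend on the family $(y_l)$.

Let $\beta\in R^\chi_+$, $b=b(\beta)$, and $1\le t<b$. Fix one $y_l$ of
degree $\beta$. Let $P^\chi(\al,\beta;t)$ be the number of basis
monomials of degree $\al$ in which $y_l$ has exponent at least $t$. If
$b=\infty$, then $P^\chi(\al,\beta;t)=\dim U^+_{\al-t\beta}$. Otherwise
these numbers have the generating series
$\cH_{U^+}\cdot(e^{t\beta}-e^{b\beta})/(1-e^{b\beta})$, that is,
\begin{equation}\label{eq:P}
 P^\chi(\al,\beta;t)=\sum_{s\ge0}
 \big(\dim U^+_{\al-(t+sb)\beta}-\dim U^+_{\al-(s+1)b\beta}\big).
\end{equation}

\section{Drinfel'd doubles and the Shapovalov form}\label{sec:DD}

We recall from \cite[Sects.\,3 and 6]{HY} what we need about
$U=U(\chi)$. This algebra is generated by $E_i$, $F_i$ and commuting
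invertible elements $K_i$, $L_i$, where $i\in I$. One has
\begin{gather*}
 K_iE_jK_i^{-1}=q_{ij}E_j,\quad L_iE_jL_i^{-1}=q_{ji}^{-1}E_j,\quad
 [E_i,F_j]=\delta_{ij}(K_i-L_i),\\
 K_iF_jK_i^{-1}=q_{ij}^{-1}F_j,\quad L_iF_jL_i^{-1}=q_{ji}F_j .
\end{gather*}
Multiplication is a bijection $U^-\ot U^0\ot U^+\to U$. Here $U^0$ is the
Laurent polynomial ring in the $K_i$ and $L_i$, the $E_i$ generate the
Nichols algebra $U^+$, and $U^-=\Omega(U^+)$, where $\Omega$ is the
antiautomorphism which fixes $U^0$ and interchanges $E_i$ and $F_i$. The
algebra $U$ is $\ZZ^I$-graded with $\deg E_i=\al_i=-\deg F_i$. We write
$K_\al$ and $L_\al$ for the monomials with exponent $\al$.

For $E\in U^+$ let $\dK_i(E)\ot E_i$ and $E_i\ot\dL_i(E)$ be the
components of the braided coproduct $\Delta(E)$ in $U^+\ot U^+_{\al_i}$
and $U^+_{\al_i}\ot U^+$, respectively. These are the skew-derivations of
\cite[Lemma\,3.2]{HY}. They satisfy
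\begin{gather}
 [E,F_i]=\dK_i(E)K_i-L_i\dL_i(E),\label{eq:EF}\\
 \dK_i(EE')=\chi(\al_i,\deg E')\dK_i(E)E'+E\dK_i(E')\label{eq:Leibniz}
\end{gather}
for homogeneous $E,E'\in U^+$. Since $U^+$ is a Nichols algebra, only the
scalars are annihilated by all $\dK_i$.

Let $\theta:U\to U^0$ be the projection along $\sum_iF_iU+\sum_iUE_i$.
It is a $U^0$-bimodule map. The \emph{Shapovalov form} is
$\Sh(u,u')=\theta(\Omega(u)u')$. The \emph{Shapovalov determinant}
$\Det^\chi_\al\in U^0/\fie^\times$ is its Gram determinant on
$U^-_{-\al}$.

\begin{propo}\label{pr:ShPhi}
Let $\Phi=\mu(\id\ot ZS)\Delta$ on $U^+$, and let $\Phi_\al$ be its
restriction to $U^+_\al$. Identify $z_i$ with $L_iK_i^{-1}$. Then for all
$\al\in\Gamma$, up to a non-zero scalar,
\[ \Det^\chi_\al=K_\al^{\dim U^+_\al}\det\Phi_\al . \]
\end{propo}

\begin{proof}
Let $\Phi'=\mu(ZS\ot\id)\Delta$. By Eq.~\eqref{eq:anti}, $S\Phi=\Phi'S$.
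Hence we may replace $\Phi$ by $\Phi'$.

Let $E\in U^+_\al$, $\al'=\al-\al_i$, and $F'\in U^-_{-\al'}$.
Eq.~\eqref{eq:EF} gives
\begin{equation}\label{eq:rec1}
 \theta(EF_iF')=\chi(\al_i,\al')^{-1}K_i\,\theta\big(\dK_i(E)F'\big)
 -L_i\,\theta\big(\dL_i(E)F'\big).
\end{equation}
Thus for $F\in U^-_{-\al}$ the element $\theta(EF)$ is a polynomial in
the $K_j$ and $L_j$. Let $\langle E,F\rangle$ be its coefficient at
$K_\al$. Then
\begin{equation}\label{eq:rec2}
 \langle E,F_iF'\rangle=\chi(\al_i,\al')^{-1}\langle\dK_i(E),F'\rangle .
\end{equation}
By induction on $|\al|$, this pairing of $U^+_\al$ with $U^-_{-\al}$ has
zero left radical. The dimensions agree, so it is non-degenerate.

Coassociativity implies that $(\id\ot\dK_i)\Delta=\Delta\dK_i$ and
$(\dL_i\ot\id)\Delta=\Delta\dL_i$. The second formula in
Eq.~\eqref{eq:anti} implies that
\[ \dK_iS(y)=-\chi(\al_i,\deg y-\al_i)\,S\dL_i(y) \]
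for homogeneous $y$. Now apply Eq.~\eqref{eq:Leibniz} to
$\Phi'(E)=ZS(E_{(1)})E_{(2)}$. We get
\begin{equation}\label{eq:rec3}
 \dK_i\Phi'(E)=\Phi'\big(\dK_i(E)-z_i\chi(\al_i,\al')\dL_i(E)\big).
\end{equation}
By Eqs.~\eqref{eq:rec2} and \eqref{eq:rec3}, the expression
$K_\al\langle\Phi'(E),F\rangle$ satisfies the same recursion
\eqref{eq:rec1} as $\theta(EF)$. The two agree for $\al=0$, and hence for
all $\al$. Taking determinants proves the claim.
\end{proof}

\section{The Shapovalov morphism and the bar complex}\label{sec:bar}

In this section $H$ is arbitrary, $B$ is a graded Hopf algebra in $\cC$,
and $W\in\cC$ is finite-dimensional. We place $W$ in degree
$0\in\Gamma$. Let
\[ \kappa=(\mu\ot\id_W)\big(\id_B\ot c_{W,B}c_{B,W}(ZS\ot\id_W)\big):
 B\ot B\ot W\to B\ot W . \]

\begin{defin}
The \emph{Shapovalov morphism} is the endomorphism
$\Phi=\kappa(\Delta\ot\id_W)$ of $B\ot W$. Its restriction to
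$B_\al\ot W$ is denoted by $\Phi_\al$.
\end{defin}

For $B=U^+$ and the trivial object $W=\fie$ this is the map in
Prop.~\ref{pr:ShPhi}. To explain its meaning in general, recall that
$M_B(W)=B\ot W$ is a Yetter--Drinfel'd module over $B$ in $\cC$, with
action $\mu\ot\id_W$ and coaction
\[ \delta=(\mu\ot\id_{B\ot W})(\id_B\ot c_{B\ot W,B})
 (\Delta\ot\id_W\ot S)(\id_B\ot c_{B,W})(\Delta\ot\id_W), \]
see \cite[Prop.\,3.7.9]{HS}. This is the analog of a Verma module. The
following fact and the name of $\Phi$ go back to Wolf \cite{Wo}.

\begin{lemma}\label{le:kernel}
The kernel of $\Phi|_{z=1}$ is the largest Yetter--Drinfel'd submodule of
$M_B(W)$ contained in $\Bb\ot W$. If $W$ is simple, then $M_B(W)$ is
simple as a graded object if and only if $\det\Phi_\al|_{z=1}\ne0$ for
all $\al$.
\end{lemma}

\begin{proof}
Let $\pi=\varepsilon\ot\id_W$. Then $\Phi|_{z=1}=(\id_B\ot\pi)\delta$.
Therefore its kernel $N$ is the largest subcomodule contained in
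$\ker\pi=\Bb\ot W$. By the Yetter--Drinfel'd condition, $BN$ is a
subcomodule as well. It lies in $\Bb\ot W$, so $BN=N$. Clearly $N$ is
graded. If $W$ is simple, then every proper graded submodule lies in
$\Bb\ot W$.
\end{proof}

For $n\ge1$ define the \emph{rotation} $T_n$ of $\Bb^{\ot n}\ot W$ by
\[ T_n=(\id^{\ot(n-1)}\ot c_{W,B}c_{B,W})
 (c_{B,B^{\ot(n-1)}}\ot\id_W)(ZS^2\ot\id^{\ot(n-1)}\ot\id_W). \]
It preserves degrees and vanishes at $z=0$. Our aim is to express
$\det\Phi_\al$ by the maps $T_n$.

For $n\ge0$ let $Y_n=B^{\ot(n+1)}$ and $X_n=Y_n\ot W$. Let
$\delta_n:Y_n\to Y_n\ot B$ be the tensor product of the regular right
coactions. Thus $\delta_0=\Delta$, and for $n\ge1$ and $Y=Y_{n-1}$,
\begin{equation}\label{eq:deltan}
 \delta_n=(\id_B\ot\id_Y\ot\mu)(\id_B\ot c_{B,Y}\ot\id_B)
 (\Delta\ot\delta_{n-1}).
\end{equation}
Put $\kappa_n=\id^{\ot n}\ot\kappa:Y_n\ot B\ot W\to X_n$, and
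\[ \ell_n=\kappa_n(c_{B,Y_n}\ot\id_W):B\ot X_n\to X_n,\qquad
 \Psi_n=\kappa_n(\delta_n\ot\id_W):X_n\to X_n . \]
Then $\Psi_0=\Phi$. All $\Psi_n$ are graded and have polynomial entries
in $z$. At $z=0$ they become the identity, so they are invertible.

\begin{lemma}\label{le:ell}
The map $\ell_n$ is a left action of $B$ on $X_n$. For all $n\ge1$,
\[ \Psi_n=(\id_B\ot\ell_{n-1})(\Delta\ot\Psi_{n-1}). \]
\end{lemma}

\begin{proof}
Since $Z$ is an algebra map,
$r=\id^{\ot n}\ot(\mu\ot\id_W)\big(\id_B\ot c_{W,B}(\id_W\ot Z)\big)$ is
a right action of $B$ on $X=X_n$. Moreover $\ell_n=r\,c_{B,X}(S\ot\id_X)$.
Naturality of $c$ and Eq.~\eqref{eq:anti} give
\begin{align*}
 \ell_n(\id_B\ot\ell_n)
 &=r(\id_X\ot\mu c_{B,B})\,c_{B\ot B,X}(S\ot S\ot\id_X)\\
 &=r\,c_{B,X}(S\mu\ot\id_X)=\ell_n(\mu\ot\id_X).
\end{align*}
The unit axiom is clear.

Let $Y=Y_{n-1}$. By Eq.~\eqref{eq:deltan}, the second claim follows from
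\[ \kappa_{n-1}(\id_Y\ot\mu\ot\id_W)(c_{B,Y}\ot\id_B\ot\id_W)
 =\ell_{n-1}(\id_B\ot\kappa_{n-1}). \]
To check this equation, compose it on the right with the isomorphism
$\id_B\ot c_{B,Y}\ot\id_W$. The left hand side becomes
$\ell_{n-1}(\mu\ot\id)$ and the right hand side becomes
$\ell_{n-1}(\id\ot\ell_{n-1})$. These are equal by the first claim.
\end{proof}

For $1\le i\le n$ let $d_i:X_n\to X_{n-1}$ be the multiplication of the
$i$-th and $(i+1)$-st tensor factors. Let
\[ d_0'=\varepsilon\ot\id_{X_{n-1}},\qquad
 d_0=\ell_{n-1}(S\ot\id_{X_{n-1}}), \]
and define
\[ \partial'=d_0'+\sum_{i=1}^n(-1)^id_i,\qquad
 \partial=d_0+\sum_{i=1}^n(-1)^id_i . \]
On $X_0$ both maps are zero. The map $\partial'$ is the usual bar
differential, so $\partial'^2=0$. The map $\partial$ is a twisted
Hochschild differential.

\begin{lemma}\label{le:chain}
For all $n\ge1$, $\partial\Psi_n=\Psi_{n-1}\partial'$. In particular,
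$\partial^2=0$.
\end{lemma}

\begin{proof}
Let $i\ge1$. Since $\Delta$ is an algebra map, the multiplication of two
adjacent factors is a comodule map $Y_n\to Y_{n-1}$. By associativity it
commutes with the right multiplication on the last factor, which is used
in $\kappa_n$. Hence $d_i\Psi_n=\Psi_{n-1}d_i$. Further, by
Lemma~\ref{le:ell},
\begin{align*}
 d_0\Psi_n&=\ell_{n-1}(S\ot\ell_{n-1})(\Delta\ot\Psi_{n-1})\\
 &=\ell_{n-1}\big(\mu(S\ot\id)\Delta\ot\Psi_{n-1}\big)
 =\varepsilon\ot\Psi_{n-1}=\Psi_{n-1}d_0'.
\end{align*}
The last claim holds since the $\Psi_n$ are invertible.
\end{proof}

Let $N_n\subset X_n$ be the span of the tensors having $1$ in one of the
first $n$ positions. As usual, $\partial'(N_n)\subset N_{n-1}$. Since
$\Delta(1)=1\ot1$, we have $\Psi_n(N_n)\subset N_n$. Equality holds,
because $\Psi_n$ is injective and homogeneous components are
finite-dimensional. Hence $\partial(N_n)\subset N_{n-1}$ by
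Lemma~\ref{le:chain}. Thus $\partial'$, $\partial$ and $\Psi$ pass to
\[ C_n=X_n/N_n\simeq\Bb^{\ot n}\ot B\ot W . \]
On representatives in $\Bb^{\ot n}\ot B\ot W$ the map $d_0'$ vanishes,
and so $\partial=\partial'+d_0$ there. The component $C_{n,\al}$ of
degree $\al$ is finite-dimensional, and it is zero for $n>|\al|$.

\begin{propo}\label{pr:two}
Let $\al\in\Gamma_+$. The complex $(C_{\bullet,\al},\partial')$ is exact.
There are two isomorphisms of complexes
\[ \Psi,\ \Xi:(C_{\bullet,\al},\partial')\to(C_{\bullet,\al},\partial). \]
They consist of morphisms in $\cC$ with polynomial entries in $z$, they
reduce to the identity at $z=0$, and they have the following properties.

(i) With respect to
$C_{n,\al}=\bigoplus_\gamma(\Bb^{\ot n})_\gamma\ot B_{\al-\gamma}\ot W$,
the map $\Psi_n$ is block triangular with diagonal blocks
$\id\ot\Phi_{\al-\gamma}$.

(ii) With respect to
$C_n=(\Bb^{\ot n}\ot1\ot W)\oplus(\Bb^{\ot(n+1)}\ot W)$,
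\[ \Xi_n=\id\oplus\big(\id+(-1)^{n+1}T_{n+1}\big). \]
\end{propo}

\begin{proof}
The map $\Psi$ was constructed above. For $x\in(\Bb^{\ot n})_\gamma$ and
$y\in B$, the element $\delta_n(x\ot y)$ is the sum of $x\ot\Delta(y)$
and of terms whose first $n$ factors have total degree $\gamma'$ with
$|\gamma'|<|\gamma|$. The map $\kappa_n$ does not change these factors.
This proves (i).

Define $s:C_n\to C_{n+1}$ by
\[ s(x\ot y\ot w)=(-1)^{n+1}x\ot y\ot1\ot w,\qquad s(x\ot1\ot w)=0 \]
for $x\in\Bb^{\ot n}$, $y\in\Bb$, $w\in W$. This is the standard
contraction of the normalized bar complex: $\partial's+s\partial'=\id$ on
$C_{n,\al}$ for $\al\ne0$. Hence $(C_{\bullet,\al},\partial')$ is exact.
Let
\[ \Xi=\partial s+s\partial'=\id+d_0s . \]
Since $\partial^2=0$ and $\partial'^2=0$, we have
$\partial\Xi=\partial s\partial'=\Xi\partial'$. The definitions of $d_0$
and $\ell_n$ show that
\[ d_0(x\ot y\ot1\ot w)=T_{n+1}(x\ot y\ot w). \]
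This gives (ii). Finally, $\Xi$ is invertible since it is the identity at
$z=0$.
\end{proof}

\begin{theor}\label{th:general}
Let $B$ be a graded Hopf algebra in $\cC$, and let $W\in\cC$ be
finite-dimensional. For $\gamma\in\Gamma_+$ let
\[ D_\gamma=\prod_{n=1}^{|\gamma|}
 \det\big(\id+(-1)^nT_n\,\big|\,(\Bb^{\ot n})_\gamma\ot W\big)
 ^{(-1)^{n-1}}. \]
Then for all $\al\in\Gamma$,
\[ \det\Phi_\al=\prod_{\gamma\in\Gamma_+}D_\gamma^{\dim B_{\al-\gamma}}. \]
\end{theor}

\begin{proof}
Let $\al\ne0$. By Prop.~\ref{pr:two}, $\Xi^{-1}\Psi$ is an automorphism
of a finite exact complex. Hence Lemma~\ref{le:exact} gives
\[ \prod_n\det(\Psi_n|C_{n,\al})^{(-1)^n}
 =\prod_n\det(\Xi_n|C_{n,\al})^{(-1)^n}=D_\al . \]
Let $a_\gamma=\sum_n(-1)^n\dim(\Bb^{\ot n})_\gamma$. By
Prop.~\ref{pr:two}(i), the left hand side is
$\prod_\gamma(\det\Phi_{\al-\gamma})^{a_\gamma}$. The resulting equation
also holds for $\al=0$ if we put $D_0=1$. Since
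\[ \sum_\gamma a_\gamma e^\gamma=\sum_{n\ge0}(1-\cH_B)^n=\cH_B^{-1}, \]
inverting this system of equations gives the claim.
\end{proof}

Over a group the rotations can be written down explicitly.

\begin{lemma}\label{le:T}
Let $H=\fie G$, and let $B$ be balanced. Let $w\in W[h]$ and
$x_i\in\Bb_{\gamma_i}[g_i]$ for $1\le i\le n$. Extend these data to all
$i\in\ZZ$ by $x_{i+n}=h\cdot x_i$, $g_{i+n}=hg_ih^{-1}$, and
$\gamma_{i+n}=\gamma_i$. Then for all $j\ge1$,
\[ T_n^j(x_1\ot\cdots\ot x_n\ot w)=\xi^{\gamma_1+\cdots+\gamma_j}\,
 g_1\cdots g_j\cdot(x_{j+1}\ot\cdots\ot x_{j+n}\ot w). \]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:S2}, $ZS^2(x_1)=\xi^{\gamma_1}g_1x_1$. Moving this
element past $x_2,\dots,x_n$ lets $g_1$ act on each of them. Finally,
$c_{W,B}c_{B,W}(g_1x_1\ot w)=g_1hx_1\ot g_1w$. This is the case $j=1$.
The general case follows by induction, since $T_n$ commutes with the
action of $G$.
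\end{proof}

\section{Shapovalov determinants for arbitrary bicharacters}
\label{sec:det}

Let $\chi$ be any bicharacter on $\ZZ^I$. We evaluate the factors in
Thm.~\ref{th:general} for Hopf algebras of type $\chi$.

\begin{propo}\label{pr:necklace}
Let $B$ be of type $\chi$, and let $W=\fie$. Then for all
$\al\in\Gamma_+$,
\[ D_\al=\prod_{(\beta,t)\in\Gamma_+\times\NN,\ t\beta=\al}
 \big(1-\chi(\beta,\beta)^t\xi^\beta\big)^{m_\beta(B)}. \]
\end{propo}

\begin{proof}
Choose a homogeneous basis of $\Bb$ and regard it as a totally ordered
alphabet. The words of length $n$ form a basis of $\Bb^{\ot n}$. Let
$N^+_\beta$ and $N^-_\beta$ be the numbers of Lyndon words of degree
$\beta$ having even and odd length, respectively. Put $N^-_{\beta/2}=0$
if $\beta\notin2\Gamma$. Every word is uniquely a non-increasing product
of Lyndon words \cite[Thm.\,5.1.5]{Lo}. Counting words with the sign of
their length, we get
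\[ \cH_B^{-1}=\sum_{n\ge0}(1-\cH_B)^n
 =\prod_\beta(1-e^\beta)^{-N^+_\beta}(1+e^\beta)^{-N^-_\beta}. \]
Since $1+e^\beta=(1-e^{2\beta})/(1-e^\beta)$, it follows that
\begin{equation}\label{eq:mN}
 m_\beta=N^-_\beta-N^+_\beta-N^-_{\beta/2}.
\end{equation}

By Lemma~\ref{le:T}, on words of degree $\al$ we have
\[ T_n(x_1\ot\cdots\ot x_n)=\xi^{\gamma_1}\chi(\gamma_1,\al)\,
 x_2\ot\cdots\ot x_n\ot x_1, \]
where $\gamma_1=\deg x_1$. Each rotation class of non-empty words
contains exactly one power $u^t$ of a Lyndon word $u$. Let $u$ have
length $l$ and degree $\beta$, so that $n=lt$ and $\al=t\beta$. The class
has $l$ elements. The map $T_n$ permutes them cyclically up to scalars,
and the product of these scalars is
\[ y_{\beta,t}=\xi^\beta\chi(\beta,\al)=\chi(\beta,\beta)^t\xi^\beta . \]
Hence the class contributes to $D_\al$ the factor
\[ \big(1-(-1)^{(n-1)l}y_{\beta,t}\big)^{(-1)^{n-1}}. \]
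If $l$ is even, this is $(1-y_{\beta,t})^{-1}$. If $l$ and $t$ are odd,
it is $1-y_{\beta,t}$. If $l$ is odd and $t$ is even, then
$y_{\beta,t}^2=y_{2\beta,t/2}$, and the factor is
\[ (1+y_{\beta,t})^{-1}=(1-y_{\beta,t})(1-y_{2\beta,t/2})^{-1}. \]
Collecting terms, we find $1-y_{\beta,t}$ with exponent
$N^-_\beta-N^+_\beta-N^-_{\beta/2}$ for each pair $(\beta,t)$ with
$t\beta=\al$. Now use Eq.~\eqref{eq:mN}.
\end{proof}

For $\beta\in\Gamma_+$ and $t\ge1$ let
\[ \phi_{\beta,t}=\rho^\chi(\beta)K_\beta-\chi(\beta,\beta)^tL_\beta
 \in U^0 . \]
From now on $m_\beta$ stands for $m_\beta(U^+)$.

\begin{theor}\label{th:main}
Let $\fie$ be any field, and let $\chi$ be any bicharacter on $\ZZ^I$
with values in $\fie^\times$. Then for all $\al\in\NN_0^I$, up to a
non-zero scalar,
\begin{align}
 \Det^\chi_\al&=\prod_{\beta\in\Gamma_+}\ \prod_{t\ge1}
 \phi_{\beta,t}^{\,m_\beta\dim U^+_{\al-t\beta}}\label{eq:main1}\\
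 &=\prod_{\beta\in R^\chi_+}\ \prod_{1\le t<b(\beta)}
 \phi_{\beta,t}^{\,\mult(\beta)P^\chi(\al,\beta;t)}.\label{eq:main2}
\end{align}
Both products have only finitely many non-trivial factors. The first one
is taken in the field of fractions of $U^0$.
\end{theor}

\begin{proof}
With $z_i=L_iK_i^{-1}$ we have
$1-\chi(\beta,\beta)^t\xi^\beta
=\rho^\chi(\beta)^{-1}K_\beta^{-1}\phi_{\beta,t}$. Insert
Prop.~\ref{pr:necklace} into Thm.~\ref{th:general}. By
Eq.~\eqref{eq:logder}, the factors $K_\beta^{-1}$ multiply to
$K_\al^{-\dim U^+_\al}$. Thus Prop.~\ref{pr:ShPhi} gives
Eq.~\eqref{eq:main1}.

Next we substitute Eq.~\eqref{eq:mmult} for the exponents. Each root
$\beta$ then contributes the $\mult(\beta)$-th power of an element
$Q_\beta$. If $b(\beta)=\infty$, then
$Q_\beta=\prod_{t\ge1}\phi_{\beta,t}^{\dim U^+_{\al-t\beta}}$, as
required. If $b=b(\beta)<\infty$, then
\[ Q_\beta=\prod_{t\ge1}\phi_{\beta,t}^{\dim U^+_{\al-t\beta}}
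 \prod_{s\ge1}\phi_{b\beta,s}^{-\dim U^+_{\al-sb\beta}}. \]
In this case $\chi(\beta,\beta)^b=1$. Hence
$\phi_{\beta,t+b}=\phi_{\beta,t}$, and
\[ \phi_{b\beta,s}=\rho^\chi(\beta)^bK_\beta^b-L_\beta^b
 =\prod_{t=1}^b\phi_{\beta,t}. \]
The last equation holds both if $\chi(\beta,\beta)$ has order $b$ and if
$\chi(\beta,\beta)=1$ and $b=\operatorname{char}\fie$. Therefore
$Q_\beta$ is the product over $1\le t\le b$ of $\phi_{\beta,t}$ raised to
the right hand side of Eq.~\eqref{eq:P}. For $t=b$ this exponent is zero.
This proves Eq.~\eqref{eq:main2}.
\end{proof}

\begin{remar}
If $R^\chi_+$ is finite, then all multiplicities are $1$, see
\cite[Sect.\,4]{HY}. If in addition $\chi(\beta,\beta)\ne1$ for all
roots, then Eq.~\eqref{eq:main2} is \cite[Thm.\,7.3]{HY}. Note that
Eq.~\eqref{eq:main1} was obtained without any PBW basis. The theorem does
not compute the Hilbert series of $U^+$, which is unknown for many
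$\chi$.
\end{remar}

\begin{examp}
Let $I=\{1,2\}$, $q=q_{12}q_{21}\ne1$, and $\al=\al_1+\al_2$. Then
$m_{\al_1}=m_{\al_2}=m_\al=1$. With $p_i=K_i-L_i$, Eq.~\eqref{eq:rec1}
shows that the matrix of $\theta(EF)$ for $E\in\{E_1E_2,E_2E_1\}$ and
$F\in\{F_1F_2,F_2F_1\}$ is
\[ \begin{pmatrix}
 p_1p_2&q_{21}^{-1}(K_2-qL_2)p_1\\
 q_{12}^{-1}(K_1-qL_1)p_2&p_1p_2
 \end{pmatrix}. \]
Its determinant is $(1-q^{-1})p_1p_2(K_1K_2-qL_1L_2)$, in agreement with
Eq.~\eqref{eq:main1}.
\end{examp}

\section{Verma modules}\label{sec:Verma}

Let $\chi$ be arbitrary, and fix an algebra map $\Lambda:U^0\to\fie$.
Characters with values in a larger field are covered by extending $\fie$.
For $\gamma\in\ZZ^I$ define
\[ \Lambda_\gamma(K_\beta L_{\beta'})=\Lambda(K_\beta L_{\beta'})\,
 \chi(\beta,\gamma)^{-1}\chi(\gamma,\beta'). \]
Let $M(\gamma)$ be the Verma module induced from the character
$\Lambda_\gamma$ of $U^0U^+$, graded such that its generator has degree
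$-\gamma$. Then $U^0$ acts on $M(\gamma)_{-\delta}$ by $\Lambda_\delta$.
Let $L(\gamma)$ be the simple graded quotient of $M(\gamma)$. For a
graded subquotient $V$ of $M(\gamma)$ put
$\ch V=\sum_\delta(\dim V_{-\delta})e^\delta$. As for Kac--Moody algebras
\cite{KK,DGK}, there is a unique expansion
\[ \ch V=\sum_\delta[V:L(\delta)]\ch L(\delta). \]
Its coefficients are non-negative integers, and $[V:L(\delta)]>0$ if and
only if $L(\delta)$ is a graded subquotient of $V$.

Let $A(\gamma)$ be the set of pairs $(\beta,t)$ with $\beta\in R^\chi_+$,
$1\le t<b(\beta)$, and
\begin{equation}\label{eq:KK}
 \rho^\chi(\beta)\Lambda_\gamma(K_\beta L_\beta^{-1})
 =\chi(\beta,\beta)^t .
\end{equation}
We write $\gamma\to\gamma+t\beta$ if $(\beta,t)\in A(\gamma)$. Passing
from $\gamma$ to $\gamma+t\beta$ multiplies the left hand side of
Eq.~\eqref{eq:KK} by $\chi(\beta,\beta)^{-2t}$. Hence, if
$(\beta,t)\in A(\gamma)$ and $b=b(\beta)<\infty$, then
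$(\beta,b-t)\in A(\gamma+t\beta)$. Iterating, we obtain
\begin{equation}\label{eq:string}
 \gamma\to\gamma+t\beta\to\gamma+b\beta\to\gamma+(t+b)\beta
 \to\gamma+2b\beta\to\cdots .
\end{equation}

Let $\nu(\beta)=1$ if $\operatorname{char}\fie=0$. If
$\operatorname{char}\fie=p>0$, let $\nu(\beta)$ be the largest power of
$p$ dividing $|\beta|$.

\begin{propo}\label{pr:sum}
There is a decreasing filtration $(M^j)_{j\ge0}$ of $M(\gamma)$ by graded
submodules, such that $M(\gamma)/M^1=L(\gamma)$ and
\begin{equation}\label{eq:sum1}
 \sum_{j\ge1}\ch M^j=\sum_{(\beta,t)\in A(\gamma)}
 \nu(\beta)\mult(\beta)\,\Sigma_{\beta,t}.
\end{equation}
Here $\Sigma_{\beta,t}=\ch M(\gamma+t\beta)$ if $b(\beta)=\infty$, and
\[ \Sigma_{\beta,t}=\sum_{s\ge0}\big(\ch M(\gamma+(t+sb)\beta)
 -\ch M(\gamma+(s+1)b\beta)\big) \]
if $b=b(\beta)<\infty$. Moreover,
\begin{equation}\label{eq:sum2}
 \sum_{j\ge1}\ch M^j=\sum_{(\beta,t)}\nu(\beta)m_\beta
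 \ch M(\gamma+t\beta),
\end{equation}
where the sum is over all $(\beta,t)\in\Gamma_+\times\NN$ satisfying
Eq.~\eqref{eq:KK}.
\end{propo}

\begin{proof}
We use Jantzen's construction \cite[Ch.\,5]{Ja}. Define
$\tilde\Lambda:U^0\to\fie[[x]]$ by
$\tilde\Lambda(K_i)=\Lambda_\gamma(K_i)$ and
$\tilde\Lambda(L_i)=(1+x)\Lambda_\gamma(L_i)$. The form
$\tilde\Lambda\circ\Sh$ is a contravariant form on the corresponding
Verma module $\tilde M$ over $\fie[[x]]$. Let $M^j$ be the image in
$M(\gamma)=\tilde M/x\tilde M$ of the set of vectors whose pairing with
$\tilde M$ is divisible by $x^j$. Then $M^1$ is the radical of the form
on $M(\gamma)$, which is the maximal proper graded submodule.

The element $\tilde\Lambda(\phi_{\beta,t})$ is a unit unless
Eq.~\eqref{eq:KK} holds. In the latter case it is a non-zero scalar
multiple of $(1+x)^{|\beta|}-1$, which has $x$-adic order $\nu(\beta)$.
In particular, $\tilde\Lambda(\Det^\chi_\al)\ne0$. By the elementary
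divisor theorem, its order is $\sum_{j\ge1}\dim M^j_{-\gamma-\al}$. Now
Eqs.~\eqref{eq:main2} and \eqref{eq:P} give Eq.~\eqref{eq:sum1}, and
Eq.~\eqref{eq:main1} gives Eq.~\eqref{eq:sum2}.
\end{proof}

Let $\sim$ be the equivalence relation on $\ZZ^I$ generated by the pairs
$(\gamma,\delta)$ with $[M(\gamma):L(\delta)]>0$. Its classes are the
\emph{linkage classes}.

\begin{theor}\label{th:linkage}
Let $\chi$ be any bicharacter, and let $\gamma,\delta\in\ZZ^I$.

(i) $M(\gamma)$ is simple if and only if $A(\gamma)=\emptyset$.

(ii) If $[M(\gamma):L(\delta)]>0$, then there is a chain
$\gamma=\gamma_0\to\gamma_1\to\cdots\to\gamma_n=\delta$ with $n\ge0$.

(iii) The equivalence relation generated by $\to$ is $\sim$.

(iv) Assume that $m_\beta\ge0$ for all $\beta$. Then
$[M(\gamma):L(\delta)]>0$ if and only if there are
$\gamma=\gamma_0,\dots,\gamma_n=\delta$ with
$\gamma_{j+1}=\gamma_j+t_j\beta_j$, where $m_{\beta_j}>0$, $t_j\ge1$, and
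Eq.~\eqref{eq:KK} holds for $(\gamma_j,\beta_j,t_j)$.
\end{theor}

\begin{proof}
(i) The exponents in Eq.~\eqref{eq:main2} are non-negative, and
$P^\chi(t\beta,\beta;t)=1$. Hence $M^1=0$ if and only if
$A(\gamma)=\emptyset$. If $M^1=0$, then $M(\gamma)$ is also simple as an
ungraded module. Indeed, take a non-zero vector and a non-zero component
of it of degree $-\gamma-\al$ with $|\al|$ maximal. Some element of
$U^+_\al$ maps this component to the generator, and it annihilates the
other components.

(ii) We use induction on $|\delta-\gamma|$. If $\delta\ne\gamma$, then
$L(\delta)$ occurs in $M^1$. Hence it occurs in one of the Verma modules
$M(\gamma')$ on the right hand side of Eq.~\eqref{eq:sum1}. By
Eq.~\eqref{eq:string} there is a chain of positive length from $\gamma$
to $\gamma'$. The induction hypothesis gives a chain from $\gamma'$ to
$\delta$.

(iii) In view of (ii) it suffices to show that $\gamma\to\delta$ implies
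$\gamma\sim\delta$. We use induction on $|\delta-\gamma|$, for all
$\gamma$ simultaneously. The matrix of multiplicities
$[M(\gamma'):L(\delta')]$ is unitriangular, and it is block diagonal with
respect to $\sim$. So is its inverse. Therefore the unique expansion of
$\sum_{j\ge1}\ch M^j$ into characters of Verma modules involves only
those $M(\delta')$ with $\delta'\sim\gamma$. If the total coefficient of
$\ch M(\delta)$ in Eq.~\eqref{eq:sum1} is non-zero, we are done.

Assume that this coefficient is zero. Since $\gamma\to\delta$, there is a
positive contribution to it, and hence also a negative one. Thus
$\delta=\gamma+sb(\beta)\beta$ for some $s\ge1$ and some
$(\beta,t)\in A(\gamma)$ with $b(\beta)<\infty$. By Eq.~\eqref{eq:string}
there is a chain from $\gamma$ to $\delta$ with $2s\ge2$ steps. The
induction hypothesis applies to each step, and so $\gamma\sim\delta$.

(iv) All terms in Eq.~\eqref{eq:sum2} are non-negative, and
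$M^j\subset M^1$ for $j\ge1$. Hence for $\delta\ne\gamma$ the module
$L(\delta)$ occurs in $M(\gamma)$ if and only if it occurs in some
$M(\gamma+t\beta)$ such that $m_\beta>0$ and Eq.~\eqref{eq:KK} holds. The
claim follows by induction on $|\delta-\gamma|$.
\end{proof}

\begin{remar}
Part (iv) and its proof are modeled on \cite{KK}. By
Eq.~\eqref{eq:mmult}, its hypothesis holds if $b(\beta)=\infty$ for all
roots $\beta$. For finite-dimensional $U^+$ over an algebraically closed
field of characteristic zero, parts (ii) and (iii) correspond to the
results of Vay \cite{Vay}. The converse of (ii) is false in general. For
$|I|=1$, $q_{11}=-1$, and $\Lambda(K_1)=\Lambda(L_1)$ one has
$0\to\al_1\to2\al_1$, whereas $\dim M(0)=2$.
\end{remar}

\section{Nichols algebras over arbitrary groups}\label{sec:groups}

\emph{In this section let $\operatorname{char}\fie=0$, let $G$ be any
group, and let $B$ be a balanced graded Hopf algebra over $G$.} Let
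$W\in\cC$ be finite-dimensional. We extend Eq.~\eqref{eq:main1} to this
setting, with characters in place of dimensions.

Let $\cP$ be the set of pairs $(g,a)$ of commuting elements of $G$. The
character of a finite-dimensional object $X\in\cC$ is the function
$\ch_X(g,a)=\tr(a\,|\,X[g])$ on $\cP$. For functions $\varphi,\psi$ on
$\cP$ let
\[ (\varphi*\psi)(g,a)=\sum\varphi(g',a)\psi(g'',a), \]
where the sum is over all factorizations $g=g'g''$ in the centralizer of
$a$. In all cases below, $\varphi$ is supported on finitely many $g'$.
Such functions form a ring with unit $\ch_\fie$, and this ring acts by
$*$ on all functions. One has $\ch_{X\ot Y}=\ch_X*\ch_Y$. Define
functions $\lambda_\gamma$, $\gamma\in\Gamma_+$, by
\[ \sum_\gamma\lambda_\gamma e^\gamma=\log\sum_\al\ch_{B_\al}e^\al,
 \quad\text{that is,}\quad
 \lambda_\gamma=\sum_{d\ge1}\frac{(-1)^{d-1}}d
 \ch_{(\Bb^{\ot d})_\gamma}. \]

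For coprime $k,r\ge1$ fix integers $k',r'$ with $kk'+rr'=1$. Let
$\sigma=\sigma_{k,r}$ be the bijection of $\cP$ given by
\[ \sigma(g,a)=(g^{k'}a^{-r'},g^ra^k),\qquad
 \sigma^{-1}(b,t)=(b^kt^{r'},b^{-r}t^{k'}). \]
We write
\[ [\varphi]_{k,r}=\big(\varphi*(\ch_W\circ\sigma^{-1})\big)\circ\sigma . \]

\begin{lemma}\label{le:trace}
Let $k,r\ge1$ be coprime, $d\ge1$, $Y=\Bb^{\ot d}$, and $(g,a)\in\cP$.
The trace of $aT_{dk}^{dr}$ on $((\Bb^{\ot dk})_\al\ot W)[g]$ is zero if
$\al\notin k\Gamma$. For $\al=k\gamma$ it is
$\xi^{r\gamma}[\ch_{Y_\gamma}]_{k,r}(g,a)$.
\end{lemma}

\begin{proof}
The space is the direct sum of the blocks
\[ Y_{\gamma_1}[g_1]\ot\cdots\ot Y_{\gamma_k}[g_k]\ot W[h],\qquad
 \sum_i\gamma_i=\al,\quad g_1\cdots g_kh=g . \]
Consider a tensor $x_1\ot\cdots\ot x_k\ot w$ in such a block. Extend the
data to all $i\in\ZZ$ by $x_{i+k}=hx_i$, $g_{i+k}=hg_ih^{-1}$, and
$\gamma_{i+k}=\gamma_i$. Put $a'=ag_1\cdots g_r$. By Lemma~\ref{le:T},
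with the factors grouped into sets of $d$, the map $aT_{dk}^{dr}$ sends
the tensor to
\begin{equation}\label{eq:block}
 \xi^{\gamma_1+\cdots+\gamma_r}\,
 a'x_{r+1}\ot\cdots\ot a'x_{r+k}\ot a'w .
\end{equation}
Hence a block contributes to the trace only if
\begin{equation}\label{eq:stable}
 a'h=ha',\qquad a'g_{i+r}a'^{-1}=g_i,\qquad \gamma_{i+r}=\gamma_i
 \quad\text{for all $i$.}
\end{equation}

Assume Eq.~\eqref{eq:stable}. Then all $\gamma_i$ are equal to some
$\gamma$, and $\al=k\gamma$. Let $(b,t)=\sigma(h,a')$ and $f=g_1$. Writing
$i+1=i+kk'+rr'$ and $i=i+kr-rk$, we see that $g_{i+1}=bg_ib^{-1}$ and
$g_i=tg_it^{-1}$. Thus $f$ and $b$ commute with $t$, and
$g_1\cdots g_j=(fb)^jb^{-j}$ for all $j\ge1$. It follows that
\[ g=(fb)^kb^{-k}h=(fb)^kt^{r'},\qquad
 a=a'b^r(fb)^{-r}=(fb)^{-r}t^{k'}. \]
This means that $\sigma(g,a)=(fb,t)$. Conversely, let $f,b$ commute with
$t$, and let $\sigma(g,a)=(fb,t)$. Put $(h,a')=\sigma^{-1}(b,t)$ and
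$g_i=b^{i-1}fb^{1-i}$. The same equations show that $g_1\cdots g_kh=g$,
that $a'=ag_1\cdots g_r$, and that Eq.~\eqref{eq:stable} holds. So the
blocks satisfying Eq.~\eqref{eq:stable} correspond bijectively to the
terms of the convolution in $[\ch_{Y_\gamma}]_{k,r}(g,a)$.

On such a block write $x_i=b^{i-1}y_i$ with $y_i\in Y_\gamma[f]$. Then
$y_{i+k}=t^{r'}y_i$, and the map in Eq.~\eqref{eq:block} becomes
\[ y_1\ot\cdots\ot y_k\ot w\mapsto\xi^{r\gamma}\,
 t^{k'}y_{r+1}\ot\cdots\ot t^{k'}y_{r+k}\ot a'w . \]
Since $k$ and $r$ are coprime, the first $k$ factors are permuted by a
$k$-cycle. They are also acted on by powers of $t$, whose exponents sum
up to $kk'+rr'=1$. By Lemma~\ref{le:cycle}, the trace on the block is
\[ \xi^{r\gamma}\ch_{Y_\gamma}(f,t)\ch_W(h,a')
 =\xi^{r\gamma}\ch_{Y_\gamma}(f,t)\,(\ch_W\circ\sigma^{-1})(b,t). \]
Summation over the blocks proves the lemma.
\end{proof}

Let $f$ be an endomorphism of a finite-dimensional object $X\in\cC$ with
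coefficients in $\fie[[z_i\,|\,i\in I]]$, such that $f=\id$ at $z=0$. We
put
\[ \tau(f)(g,a)=\tr(a\log f\,|\,X[g]). \]
Then $\log\det f=\sum_{g\in G}\tau(f)(g,1)$.

\begin{theor}\label{th:groups}
For all $\al\in\Gamma$,
\[ \tau(\Phi_\al)=-\sum_{\gcd(k,r)=1}\ \sum_{\gamma\in\Gamma_+}
 \frac{\xi^{r\gamma}}r\,\ch_{B_{\al-k\gamma}}*[\lambda_\gamma]_{k,r}, \]
where $k$ and $r$ run over positive integers. Each monomial in $z$
receives only finitely many contributions.
\end{theor}

\begin{proof}
Let $\al\ne0$ and $(g,a)\in\cP$. The map $a\log(\Xi^{-1}\Psi)$ is an
endomorphism of the exact complex $(C_{\bullet,\al}[g],\partial')$. By
Lemmata~\ref{le:exact} and \ref{le:log},
\[ \sum_n(-1)^n\tau(\Psi_n|C_{n,\al})
 =\sum_n(-1)^n\tau(\Xi_n|C_{n,\al}). \]
Denote this function by $\tau_\al$. Prop.~\ref{pr:two}(i) and the formula
$\tau(\id_X\ot f)=\ch_X*\tau(f)$ show that
\[ \sum_{\al\ne0}\tau_\al e^\al=\Big(\sum_\al\ch_{B_\al}e^\al\Big)^{-1}
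 *\sum_\al\tau(\Phi_\al)e^\al . \]
Therefore $\tau(\Phi_\al)=\sum_{\beta\ne0}\ch_{B_{\al-\beta}}*\tau_\beta$.
On the other hand, Prop.~\ref{pr:two}(ii) gives
\[ \tau_\beta(g,a)=-\sum_{n,j\ge1}\frac{(-1)^{(n-1)(j+1)}}j
 \tr\big(aT_n^j\,\big|\,((\Bb^{\ot n})_\beta\ot W)[g]\big). \]
Write $n=dk$ and $j=dr$ with coprime $k,r$. Since $k$ and $r$ are not
both even, $(-1)^{(n-1)(j+1)}=(-1)^{d-1}$. We apply Lemma~\ref{le:trace}
and sum over $d$. This yields
\[ \tau_\beta=-\sum_{\gcd(k,r)=1}\ \sum_{\gamma:\ k\gamma=\beta}
 \frac{\xi^{r\gamma}}r[\lambda_\gamma]_{k,r}, \]
and the theorem follows.
\end{proof}

\begin{corol}
The polynomials $\det\Phi_\al$ depend only on the characters of $W$ and
of the components $B_\beta$. If $W$ is simple, then these characters
decide whether $M_B(W)$ is simple as a graded object.
\end{corol}

\begin{proof}
If $B_{\al_i}[g]\ne0$, then
$\rho(\al_i)=\ch_{B_{\al_i}}(g,g)/\ch_{B_{\al_i}}(g,1)$. If
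$B_{\al_i}=0$, then $\rho(\al_i)$ does not occur in the formula. Now
apply Thm.~\ref{th:groups} and Lemma~\ref{le:kernel}.
\end{proof}

\section{Quantized enveloping algebras}\label{sec:Uqg}

Let $(c_{ij})_{i,j\in I}$ be a generalized Cartan matrix of any type, and
let $d_i\in\NN$ be such that $(\al_i,\al_j)=d_ic_{ij}$ is a symmetric
form on $\ZZ^I$. Let $\varrho$ be the linear form with
$\varrho(\al_i)=d_i$. For $q\in\fie^\times$ put
$\chi(\al,\beta)=q^{(\al,\beta)}$. The elements $K_iL_i$ are central in
$U(\chi)$. Hence the triangular decomposition and the Shapovalov form
pass to the quotient $U(\chi)/(K_iL_i-1\,|\,i\in I)$, and
Thm.~\ref{th:main} gives the following.

\begin{corol}
For every field $\fie$ and every $q\in\fie^\times$, the Shapovalov
determinant of $U(\chi)/(K_iL_i-1\,|\,i\in I)$ in degree $\al$ is
\[ \prod_{\beta\in R^\chi_+}\ \prod_{1\le t<b(\beta)}
 \big(q^{2\varrho(\beta)}K_\beta-q^{t(\beta,\beta)}K_\beta^{-1}\big)
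 ^{\mult(\beta)P^\chi(\al,\beta;t)}. \]
\end{corol}

If $\fie=\mathbb{Q}(q)$ with $q$ transcendental, then $U^+$ has the same
Hilbert series as the enveloping algebra of the positive part of the
Kac--Moody algebra $\mathfrak g$, see \cite[Thm.\,33.1.3]{Lu}. Thus
$\mult(\beta)=\dim\mathfrak g_\beta$ and $b(\beta)=\infty$, and we are in
the situation of \cite{Jo,JL}. If $q$ is a root of $1$, the corollary
applies to the analogs of small quantum groups for affine and indefinite
Cartan matrices. Here the roots and multiplicities are those of the
Nichols algebra, which may differ from those of $\mathfrak g$. In the
affine case there are infinitely many roots for generic $q$, and the
imaginary ones satisfy $\chi(\beta,\beta)=1$. So both hypotheses of
\cite[Thm.\,7.3]{HY} fail for these algebras.

\section{Appendix}

We record three standard facts used in Sects.~\ref{sec:bar} and
\ref{sec:groups}.

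\begin{lemma}\label{le:exact}
Let $f$ be an endomorphism of a bounded exact complex $C$ of
finite-dimensional vector spaces. Then $\sum_n(-1)^n\tr f_n=0$. If $f$ is
invertible, then $\prod_n(\det f_n)^{(-1)^n}=1$.
\end{lemma}

\begin{proof}
Let $C_n'$ be the kernel of the differential on $C_n$. The sequences
$0\to C_n'\to C_n\to C_{n-1}'\to0$ are exact and compatible with $f$.
Hence the sum and the product telescope.
\end{proof}

\begin{lemma}\label{le:log}
Let $\operatorname{char}\fie=0$. Let $f,f'$ be square matrices over
$\fie[[z_i\,|\,i\in I]]$ which are the identity at $z=0$, and let $a$ be
a matrix over $\fie$ commuting with both. Then
\[ \tr(a\log(ff'))=\tr(a\log f)+\tr(a\log f'). \]
\end{lemma}

\begin{proof}
Both sides vanish at $z=0$. Let $\mathcal E=\sum_iz_i\,\partial/\partial
z_i$. Cyclicity of the trace gives
$\mathcal E\tr(a\log f)=\tr(af^{-1}\mathcal Ef)$, and this expression is
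additive with respect to products. Hence both sides have the same image
under $\mathcal E$.
\end{proof}

\begin{lemma}\label{le:cycle}
Let $f_1,\dots,f_k$ be commuting endomorphisms of a finite-dimensional
vector space $V$, and let $\pi$ be a $k$-cycle. The endomorphism
\[ y_1\ot\cdots\ot y_k\mapsto f_1y_{\pi(1)}\ot\cdots\ot f_ky_{\pi(k)} \]
of $V^{\ot k}$ has trace $\tr(f_1\cdots f_k)$.
\end{lemma}

\begin{proof}
In a basis of $V$ the trace is
$\sum_{j_1,\dots,j_k}\prod_i(f_i)_{j_i,j_{\pi(i)}}$. This is the trace of
the product of the $f_i$ in the order given by $\pi$.
\end{proof}

\begin{thebibliography}{DGK}

\bibitem[AL]{AL} M.~Aguiar and A.~Lauve, \emph{The characteristic
polynomial of the Adams operators on graded connected Hopf algebras},
arXiv:1403.7584.

\bibitem[BY]{BY} P.~Batra and H.~Yamane, \emph{Centers of generalized
quantum groups}, arXiv:1309.1651.

\bibitem[DK]{DK} C.~De Concini and V.~G.~Kac, \emph{Representations of
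quantum groups at roots of 1}, Progr. Math. 92, Birkh\"auser, 1990,
471--506.

\bibitem[DGK]{DGK} V.~Deodhar, O.~Gabber, and V.~G.~Kac, \emph{Structure
of some categories of representations of infinite-dimensional Lie
algebras}, Adv. Math. \textbf{45} (1982), 92--116.

\bibitem[Go]{Go} M.~Gorelik, \emph{Irreducibility of Verma modules for
symmetrizable Kac--Moody superalgebras}, arXiv:2610.06109.

\bibitem[HS]{HS} I.~Heckenberger and H.-J.~Schneider, \emph{Hopf algebras
and root systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.

\bibitem[HY]{HY} I.~Heckenberger and H.~Yamane, \emph{Drinfel'd doubles
and Shapovalov determinants}, Rev. Un. Mat. Argentina \textbf{51} (2010),
107--146; arXiv:0810.1621. We follow the numbering of the preprint.

\bibitem[HZ]{HZ} I.~Heckenberger and Y.~Zheng, \emph{A characterization
of Nichols algebras of diagonal type which are free algebras},
arXiv:1806.05903.

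\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Moduln mit einem h\"ochsten
Gewicht}, Lecture Notes in Math. 750, Springer, 1979.

\bibitem[Jo]{Jo} A.~Joseph, \emph{Quantum groups and their primitive
ideals}, Springer, 1995.

\bibitem[JL]{JL} A.~Joseph and G.~Letzter, \emph{Rosso's form and
quantized Kac Moody algebras}, Math. Z. \textbf{222} (1996), 543--571.

\bibitem[KK]{KK} V.~G.~Kac and D.~A.~Kazhdan, \emph{Structure of
representations with highest weight of infinite-dimensional Lie
algebras}, Adv. Math. \textbf{34} (1979), 97--108.

\bibitem[Kh]{Kh} V.~K.~Kharchenko, \emph{A quantum analog of the
Poincar\'e--Birkhoff--Witt theorem}, Algebra and Logic \textbf{38}
(1999), 259--276.

\bibitem[KL]{KL} S.~Kumar and G.~Letzter, \emph{Shapovalov determinant
for restricted and quantized restricted enveloping algebras}, Pacific J.
Math. \textbf{179} (1997), 123--161.

\bibitem[Lod]{Lod} J.-L.~Loday, \emph{Cyclic homology}, Springer, 1992.

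\bibitem[Lot]{Lo} M.~Lothaire, \emph{Combinatorics on words},
Addison-Wesley, 1983.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, 1993.

\bibitem[Ma]{Mac} S.~Mac Lane, \emph{Homology}, Springer, 1963.

\bibitem[NS]{NS} S.-H.~Ng and P.~Schauenburg, \emph{Congruence subgroups
and generalized Frobenius--Schur indicators}, Comm. Math. Phys.
\textbf{300} (2010), 1--46.

\bibitem[RJ]{RJ} M.~Rosso and V.~Jones, \emph{On the invariants of torus
knots derived from quantum groups}, J. Knot Theory Ramifications
\textbf{2} (1993), 97--112.

\bibitem[Sh]{Sh} N.~N.~Shapovalov, \emph{On a bilinear form on the
universal enveloping algebra of a complex semisimple Lie algebra}, Funct.
Anal. Appl. \textbf{6} (1972), 307--312.

\bibitem[Va]{Vay} C.~Vay, \emph{Linkage principle for small quantum
groups}, arXiv:2310.00103.

\bibitem[Wo]{Wo} K.~Wolf, \emph{Yetter--Drinfeld modules over Nichols
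systems and their reflections}, arXiv:2112.12479.

\end{thebibliography}

\end{document}
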